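\documentclass[final,5p,times,twocolumn,preprint]{elsarticle}
\usepackage{amssymb,amsmath,slashed}
\allowdisplaybreaks
\begin{document}
\begin{frontmatter}
\title{Proton and neutron matrix elements of Weinberg's CP-odd gluon operator\\
from instantons with fluctuating sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In the instanton vacuum, Weinberg's CP-odd three-gluon operator has been found to be
proportional to the topological charge density. We show that this requires all instantons
to have the same size, and we derive the relation for an arbitrary size distribution.
The operator is then a sum of the topological charge density and the divergence of the
flavor-singlet axial current. Both coefficients are obtained to all orders in the width of the
distribution, at leading order in the packing fraction. The first order in the width also
follows from a Ward identity that is exact in the effective quark theory. With physical
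quark mass ratios the form factor at zero momentum transfer is about $-1.1$ GeV$^2$ for the proton
and $+0.2$ GeV$^2$ for the neutron, compared with the earlier value $-0.2$ GeV$^2$ for both.
Size fluctuations also give the constituent quarks an electric dipole moment that survives the chiral limit.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Matrix elements of gluon operators link physics at short distances to the nonperturbative
fields inside hadrons. A case of practical importance is the CP-odd operator of dimension 6
introduced by Weinberg \cite{Weinberg},
\begin{align}
\mathcal{O}_{\rm P6} = (1/16\pi^2)\,
f^{abc} (\tilde F_{\mu\nu})^a (F^{\mu\rho})^b (F^{\nu}_{\;\;\rho})^c ,
\label{O6}
\end{align}
written here with the coupling absorbed in the fields. It is generated in many extensions of the
Standard Model. Limits on electric dipole moments (EDMs) constrain its coefficient only as well as
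its hadronic matrix elements are known \cite{deVries26}.

These matrix elements have been estimated from vacuum condensates \cite{Bigi},
QCD sum rules \cite{Demir,Haisch,Osamura}, the quark model \cite{Yamanaka},
and higher-twist spin structure functions \cite{Hatta}, with widely differing results.
Lattice calculations with the gradient flow have begun to measure the vacuum
susceptibilities of the operator, but do not yet determine the vacuum angle that it
induces \cite{Bhattacharya}.

The instanton vacuum \cite{Shuryak,DP84,DP86} allows an analytic treatment.
It describes the gluon field by instantons and antiinstantons ($I$ and $\bar I$)
of typical size $\bar\rho \approx 0.3$ fm and separation $\bar R \approx 1$ fm, and converts gluon operators into
effective quark operators \cite{DPW}. With this method Weiss \cite{Weiss} related
Eq.~(\ref{O6}) to the topological charge density $\mathcal{O}_{\rm P4}$. For the nucleon form factors
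defined below he obtained
\begin{align}
A_{\rm P6} = -\frac{12}{5\bar\rho^2}\, A_{\rm P4},
\hspace{1.5em} A_{\rm P6}(0) \approx -0.21\; \textrm{GeV}^2 ,
\label{old}
\end{align}
and he conjectured that the induced neutron EDM is chirally suppressed.
Later studies added the momentum dependence and the effects of instanton pairs for
$\mathcal{O}_{\rm P4}$ and the CP-even three-gluon operator \cite{LSZ}, and computed
the EDM due to the vacuum angle \cite{LiuZahed}. These results, like Eq.~(\ref{old}), use a single instanton size.
A finite width of the size distribution has been included in calculations of chiral
low-energy constants \cite{Goeke}, and in the one-instanton estimate of the induced vacuum angle \cite{Bedi}.

For $\mathcal{O}_{\rm P6}$ the width has a qualitative effect. The operator acts on an instanton of size $\rho$
like a vacuum angle proportional to $\rho^{-2}$. If there is only one size, this angle can be
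rotated away in the chiral limit, and it is canceled by the Peccei--Quinn mechanism \cite{PQ}.
If there are several sizes, only an average of the angle can be removed. Equation~(\ref{old}) therefore
contains no information on the part of the operator that differs from a $\theta$ term.

In this note we calculate that part. For an arbitrary size distribution, and
at leading order in $\bar\rho/\bar R$, we find
\begin{align}
\mathcal{O}_{\rm P6} \; = \; \kappa \, \mathcal{O}_{\rm P4} + \xi \, \partial_\mu J_5^\mu ,
\label{main}
\end{align}
where $J_5^\mu$ is the flavor-singlet axial current. The coefficients are given in general by
Eq.~(\ref{coeff}), and in closed form by Eq.~(\ref{closed}). They are fixed by the
vacuum alone and involve no details of nucleon structure. For realistic widths
$|\kappa|$ is 1.7--2.5 times the value in Eq.~(\ref{old}). We also retain the quark mass terms in
the anomaly equation. The matrix element of $\mathcal{O}_{\rm P4}$ then
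nearly vanishes for the neutron, and the new term is the larger contribution there.

Our calculation also addresses the conjecture about the EDM. We show that chiral suppression holds at order
$\bar\rho^{-2}$ for any size distribution. At the next order it fails for the constituent quarks,
whose EDM we compute with logarithmic accuracy. For the neutron EDM itself we obtain only
an order-of-magnitude estimate.

\section{Calculation}
We adopt the conventions of Ref.~\cite{Weiss}. With
$\mathcal{O}_{\rm P4} = (1/16\pi^2) (\tilde F_{\mu\nu})^a (F^{\mu\nu})^a$, the form factors
for $N = p, n$ are defined by
\begin{align}
\langle N(p') | \mathcal{O}_{\rm P6, P4} | N(p)\rangle
= A^N_{\rm P6, P4}(q^2)\, m_N \, \bar u' i\gamma_5 u ,
\end{align}
where $q = p' - p$. The anomaly equation for $N_f$ light flavors is
\begin{align}
\partial\cdot J_5 = N_f \mathcal{O}_{\rm P4} + 2 mP,
\hspace{1em} mP \equiv {\textstyle\sum_f} m_f \bar\psi_f i\gamma_5 \psi_f .
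\label{anomaly}
\end{align}
At $q^2 = 0$ the form factor of $\partial\cdot J_5$ is $2 g_A^{(0)}$, where $g_A^{(0)} = \sum_f \Delta q_f^N$
is the sum of the axial charges. The term $mP$ has Goldstone boson poles, and is of order
unity however small the masses are, unless they are equal. To eliminate it, one divides the anomaly equation of each
flavor by $m_f$ and sums over flavors. The resulting singlet density $\sum_f \bar\psi_f i\gamma_5\psi_f$ is of order $m^0$,
while the other terms are of order $1/m$. This gives the known result \cite{GTW,Grilli}
\begin{align}
A^N_{\rm P4}(0) = 2\, \frac{\sum_f \Delta q^N_f/m_f}{\sum_f 1/m_f} + O(m).
\label{A4}
\end{align}
The value $2g_A^{(0)}/N_f$ used in Eq.~(\ref{old}) is the case of equal masses.

Chiral symmetry fixes how the masses enter $A_{\rm P6}$. We introduce sources,
\begin{align}
\delta L = \tfrac12 \theta(x)\, \mathcal{O}_{\rm P4} + a(x)\, \mathcal{O}_{\rm P6} .
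\label{sources}
\end{align}
Since $\mathcal{O}_{\rm P6}$ is chirally invariant, $a(x)$ can appear in the lowest-order chiral Lagrangian in
only two places (cf.\ Ref.~\cite{deVries13}). One is the phase of the mesonic mass term. The other is the coupling
$\partial_\mu a\, \bar N \gamma^\mu\gamma_5 N$, to which $a \bar N i\gamma_5 N$ is equivalent by the equation of motion.
The source $\theta(x)$ has the same two couplings. We define $\kappa$ such that the mass term
depends on $\theta + 2\kappa a$. Then $\mathcal{O}_{\rm P6} - \kappa \mathcal{O}_{\rm P4}$ has only the derivative coupling, and
\begin{align}
A^N_{\rm P6}(q^2) = \kappa A^N_{\rm P4}(q^2) + B + O(m, q^2) .
\label{LET}
\end{align}
The first term contains all Goldstone boson poles. The constant $B$ is independent of the quark masses
and is the same for proton and neutron. For constant $a$ the induced vacuum angle
is $2\kappa a$, and $\kappa$ is the ratio of the mixed to the topological
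susceptibility as $m \to 0$ \cite{Bigi,Bhattacharya}. Equation~(\ref{LET}) holds in QCD.
It remains to compute $\kappa$ and $B$.

We work in the ensemble of Refs.~\cite{DP84,DP86,DPW}, in which the interactions of the instantons are
represented by an effective size distribution, the same for $I$ and $\bar I$.
The momentum transfer is taken to be $q \ll \bar\rho^{-1}$.

In the first step we include the sources in the effective action. In Euclidean space the integrals of
$\mathcal{O}_{\rm P4}$ and $\mathcal{O}_{\rm P6}$ over an $I (\bar I)$ are $\pm 2i$ and $\mp 24 i/(5\rho^2)$ \cite{Weiss}.
Equation~(\ref{sources}) thus multiplies the weight of an $I (\bar I)$ centered at $z$ by $e^{\pm i\vartheta}$, where
\begin{align}
\vartheta(z, \rho) = \theta(z) - \frac{24}{5\rho^2}\, a(z) .
\label{vartheta}
\end{align}
Without averaging over sizes, the effective quark action reads
\begin{align}
-S &= \int\! d^4z\, \Big\{ \psi^\dagger (i\slashed\partial + im)\psi
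+ \sum_\pm \int\! d\rho\, w(\rho)\, e^{\pm i\vartheta}\, Y_\pm \Big\},
\label{action}
\\
Y_\pm &= \det i J_\pm, \hspace{1em}
(J_\pm)_{fg} = \frac{4\pi^2}{N_c} (\psi_f^\dagger \rho\Phi)\, P_\pm\, (\rho\Phi\, \psi_g) .
\label{vertex}
\end{align}
Here $P_\pm = (1\pm\gamma_5)/2$, and $w(\rho)$ is the instanton weight without the zero-mode factors.
The zero-mode form factor $\Phi(k\rho)$ acts on the momentum $k$ of each quark. It is
positive, equals 1 at $k = 0$, falls as $k^{-3}$, and is normalized as \cite{DP86}
\begin{align}
8\pi^2\rho^2 \int_k \frac{\Phi^2(k\rho)}{k^2} = 1,
\hspace{1.5em} \int_k \equiv \int\!\frac{d^4k}{(2\pi)^4} .
\label{norm}
\end{align}
The effective operators are the derivatives of Eq.~(\ref{action}) with respect to the sources.

In the second step we find the response of the vacuum to constant sources, at $m = 0$ and large $N_c$.
At the saddle point $iJ_\pm$ is replaced by a function $m^*_\pm(\rho)$ times the unit matrix,
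and the quarks acquire the mass term $i\psi^\dagger (M_+ P_+ + M_- P_-)\psi$. The two functions satisfy
\begin{align}
M_\pm(k) &= \frac{4\pi^2}{N_c} \int\! d\rho\, w\, e^{\pm i\vartheta}\, (m^*_\pm)^{N_f - 1} \rho^2 \Phi^2(k\rho),
\label{gap1}
\\
m^*_\pm(\rho) &= 8\pi^2\rho^2 \int_k \frac{\Phi^2(k\rho)\, M_\mp(k)}{k^2 + M_+(k) M_-(k)} .
\label{gap2}
\end{align}
For $\vartheta = 0$ the solutions $M(k)$ and $m^*(\rho)$ are real, and the actual density of $I$ and $\bar I$ is
$n(\rho) = 2 w\, m^{*N_f}$. We write $\langle \ldots \rangle$ for the normalized average with $n$,
and set $\bar\rho^2 = \langle\rho^2\rangle$ and $M = M(0)$.

To first order in $\vartheta$ we put $m^*_\pm = m^* (1 \pm i\phi)$. By Eq.~(\ref{gap1}), instantons of size $\rho$ then
contribute to the quark mass with the phase $\alpha(\rho) = \vartheta + (N_f - 1)\phi$:
\begin{align}
M_\pm(k) = \frac{2\pi^2}{N_c} \int\! d\rho\, \frac{n \rho^2}{m^*}\, \Phi^2(k\rho)\, [1 \pm i\alpha(\rho)] .
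\label{Mphase}
\end{align}
The product $M_+ M_-$ does not change at this order. Equation~(\ref{gap2}) therefore gives
$\phi = -\mathcal{K}\alpha$, where $\mathcal{K}$ is the integral operator with kernel
\begin{align}
\mathcal{K}(\rho,\rho') = \frac{16\pi^4 \rho^2\rho'^2\, n(\rho')}{N_c\, m^*(\rho)\, m^*(\rho')}
\int_k \frac{\Phi^2(k\rho)\,\Phi^2(k\rho')}{k^2 + M^2(k)} .
\label{kernel}
\end{align}
The unperturbed equations state that $\mathcal{K} 1 = 1$. In the scalar product with weight $n$
the operator is symmetric, and it is positive semidefinite because it has Gram form. Since the kernel is also pointwise positive,
the spectrum lies in $[0,1]$ and the eigenvalue 1 is simple.
The equation $\alpha + (N_f - 1)\mathcal{K}\alpha = \vartheta$ thus has the unique solution
\begin{align}
\alpha(\rho) = \frac{\theta}{N_f} - \frac{24}{5}\, a\, t(\rho),
\hspace{1em}
t \equiv [1 + (N_f - 1)\mathcal{K}]^{-1} \rho^{-2} .
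\label{alpha}
\end{align}
The quarks screen a size-independent angle by the factor $1/N_f$. They screen the size-dependent part less strongly.

Different quantities sample this phase with different weights. We define
\begin{align}
\langle f \rangle_j \equiv \frac{\langle f \rho^j/m^*\rangle}{\langle \rho^j/m^*\rangle},
\hspace{1em} \alpha_j \equiv \langle\alpha\rangle_j, \hspace{1em} t_j \equiv \langle t\rangle_j .
\label{moments}
\end{align}
The mass at low momenta has the phase $\alpha_2$, as seen from Eq.~(\ref{Mphase}) at $k = 0$.
The condensate is dominated by $k \sim \bar\rho^{-1} \gg M$. Using Eq.~(\ref{norm}), we find for each flavor
\begin{align}
\langle 0| i\psi^\dagger P_\pm\psi |0\rangle = 2N_c\!\int_k \frac{M_\mp(k)}{k^2}
= \frac{\Sigma}{2}\,(1 \mp i\alpha_0),
\label{condensate}
\end{align}
with $\Sigma = \int d\rho\; n/m^*$. Its phase is therefore $\alpha_0$.

In the third step we pass to the nucleon. It is made of quarks with momenta of order $M$ in a
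Goldstone field $U(x) \in \textit{SU}(N_f)$ that varies on the scale $M^{-1}$ \cite{DPP}.
The integral in Eq.~(\ref{gap2}) is dominated by $k \sim \bar\rho^{-1}$. At leading order in gradients these hard modes
follow the homogeneous solution at each point, with $M_+ \to M_+ U$ and $M_- \to M_- U^\dagger$.
The action of the soft modes is obtained by evaluating their mass term, and the current mass term, on this solution:
\begin{align}
-S_{\rm soft} = \int\! d^4x\, \Big\{ &\psi^\dagger \big[ i\slashed\partial
+ iM \big( e^{i\alpha_2} U P_+ + e^{-i\alpha_2} U^\dagger P_- \big)\big]\psi
\nonumber \\
&+ \frac{\Sigma}{2}\, \textrm{tr}\, m \big( e^{i\alpha_0} U + e^{-i\alpha_0} U^\dagger\big) \Big\} .
\label{soft}
\end{align}
We have omitted the source-independent kinetic term of $U$. The gradient corrections are of relative order
$(M\bar\rho)^2 \sim (\bar\rho/\bar R)^4$, up to logarithms. So is the back-reaction of the soft quarks on $m^*$,
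because their density $\sim N_c M^3$ is to be compared with $\Sigma \sim N_c M/\bar\rho^2$.

The sources enter Eq.~(\ref{soft}) only through two phases. Let $X_j = -\delta S_{\rm soft}/\delta\alpha_j(x)$.
From Eq.~(\ref{alpha}),
\begin{align}
\mathcal{O}_{\rm P4} = \frac{2}{N_f}(X_0 + X_2), \hspace{1em}
\mathcal{O}_{\rm P6} = -\frac{24}{5}(t_0 X_0 + t_2 X_2) .
\end{align}
A local singlet axial rotation of the soft quarks by an angle $\epsilon$ shifts $\alpha_2$ by $2\epsilon$ and leaves $\alpha_0$ unchanged.
Hence $\partial\cdot J_5 = 2X_2$, which is Eq.~(\ref{anomaly}) with $mP = -X_0$.
Eliminating $X_0$ and $X_2$, we arrive at Eq.~(\ref{main}) with
\begin{align}
\kappa = -\frac{12}{5} N_f\, t_0, \hspace{1em}
\xi = \frac{12}{5}(t_0 - t_2), \hspace{1em} B = 2\xi g_A^{(0)} .
\label{coeff}
\end{align}
This is our main result. No expansion in the width has been made.
For a single size $t_0 = t_2 = 1/(N_f\bar\rho^2)$, and the first relation of Eq.~(\ref{old}) is recovered.

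The coefficients can be evaluated further without the explicit form of $\Phi$. In the dilute limit
the product of $\rho^2\rho'^2$ and the integral in Eq.~(\ref{kernel}) is symmetric and homogeneous of degree 2.
It therefore equals $\rho\rho'\, g(\ln \rho/\rho')$ with an even function $g$.
If $g$ is replaced by $g(0)$, then $m^* \propto \rho$ and $\mathcal{K} f = \langle f\rangle$, so that
\begin{align}
t_j = \frac{\langle\rho^{j-3}\rangle}{\langle\rho^{j-1}\rangle}
- \Big(1 - \frac{1}{N_f}\Big) \langle\rho^{-2}\rangle .
\label{tj}
\end{align}
To find the error of this replacement, let $y = \ln\rho - \langle\ln\rho\rangle$ have variance $\sigma^2$
and third cumulant $k_3 = O(\sigma^4)$, and let $c = -g''(0)/g(0)$. Keeping $c$ gives
$m^* \propto \rho\,(1 - cy^2/2)$ and $\mathcal{K}f = \langle f\rangle + c y \langle y f\rangle$.
The first correction changes the weight in Eq.~(\ref{moments}). The second adds
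$2(N_f - 1) c\sigma^2 y \langle\rho^{-2}\rangle$ to $t(\rho)$. Together they give
\begin{align}
\frac{\delta t_j}{\langle\rho^{-2}\rangle} = c\, \big\{ 2\sigma^4 [1 + (N_f - 2)(j - 1)] - k_3 \big\} + O(\sigma^6) .
\label{error}
\end{align}
Equation~(\ref{tj}) is thus exact through order $\sigma^2$, where it yields
\begin{align}
\kappa = -\frac{12}{5}\langle\rho^{-2}\rangle\,(1 + 2N_f\sigma^2),
\hspace{1em} \xi = \frac{48}{5}\,\sigma^2 \langle\rho^{-2}\rangle .
\label{narrow}
\end{align}

Equation~(\ref{narrow}) can be checked by a second derivation, whose central identity needs neither the saddle point
nor the separation into hard and soft modes. With $D = 2i(Y_+ - Y_-)$, Eq.~(\ref{action}) gives
$\mathcal{O}_{\rm P4} = \int d\rho\, w D$ and $\mathcal{O}_{\rm P6} = -(12/5)\int d\rho\, w\rho^{-2} D$.
Expanding about the center of the distribution, we have
\begin{align}
\mathcal{O}_{\rm P6} = -\frac{12}{5}\langle\rho^{-2}\rangle_w
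\Big[ \mathcal{O}_{\rm P4} - 2\sigma^2\! \int\! d\rho\, w\, \frac{\partial D}{\partial\ln\rho} \Big] + O(\sigma^4),
\label{expand}
\end{align}
where the subscript denotes the average with $w$. The second term can be evaluated in the theory with a single size.
The size enters $D$ only through the factors $\rho\Phi$ on the $2N_f$ legs,
so the derivative multiplies each leg in turn by
\begin{align}
H(k) = 1 + \partial\ln\Phi(k\rho)/\partial\ln k .
\end{align}
The same effect is produced by the change of variables
\begin{align}
\delta(\Phi\psi)(z) &= i\epsilon(z)\,\gamma_5\, (H\Phi\psi)(z),
\nonumber \\
\delta(\psi^\dagger\Phi)(z) &= i\epsilon(z)\, (\psi^\dagger\Phi H)(z)\,\gamma_5 ,
\label{transformation}
\end{align}
under which $\delta Y_\pm = \pm i\epsilon\, \partial Y_\pm/\partial\ln\rho$. The Jacobian is unity because
$\textrm{tr}\,\gamma_5 = 0$. In momentum space the free term in Eq.~(\ref{action}) changes by the integral of $i\epsilon(k' - k)$ times
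\begin{align}
\psi^\dagger(k') \big[ (\slashed k' + im)\, r(k',k) - (\slashed k - im)\, r(k,k') \big] \gamma_5\, \psi(k),
\label{variation}
\end{align}
where $r(k',k) = H(k)\Phi(k\rho)/\Phi(k'\rho)$. The part without $m$ vanishes at $k' = k$ and is therefore a divergence.
We write the variation as $-\int \epsilon\, (\partial\cdot J_5^H - 2mP^H)$, which defines
a weighted axial current and pseudoscalar density. Invariance of the functional integral gives
\begin{align}
\frac12 \int\! d\rho\, w\, \frac{\partial D}{\partial\ln\rho} = \partial\cdot J_5^H - 2mP^H .
\end{align}
With $H$ replaced by 1 the same steps give Eq.~(\ref{anomaly}), as in Refs.~\cite{DPW,Weiss}.
This fixes the sign and normalization of $J_5^H$. We conclude that
\begin{align}
\mathcal{O}_{\rm P6} = -\frac{12}{5}\langle\rho^{-2}\rangle_w
\big[ \mathcal{O}_{\rm P4} - 4\sigma^2 (\partial\cdot J_5^H - 2mP^H) \big] + O(\sigma^4).
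\label{ward}
\end{align}
Within the effective theory this identity holds to all orders in $M\bar\rho$ and in meson loops.\footnote{It
extends to any spacelike momentum transfer $Q$. The normalized Fourier transforms of the two operators in the instanton field
are $\hat f_4 = v^2 K_2(v)/2$ and $\hat f_6 = v^4 K_4(v)/48$, with $v = Q\rho$.
The coefficient $\langle\rho^{-2}\rangle_w$ of $\mathcal{O}_{\rm P4}$ becomes
$\langle\rho^{-2}\hat f_6\rangle_w/\langle \hat f_4\rangle_w$, and the coefficient
$-4\sigma^2\langle\rho^{-2}\rangle_w$ of the second term becomes
$2\sigma^2 \hat f_4\, \partial(\rho^{-2}\hat f_6/\hat f_4)/\partial\ln\rho$.}
Since $\sigma^2 \sim 1/N_c$ \cite{DP84,DPW}, it contains the complete $1/N_c$ correction
to the proportionality of the two operators in that theory.

To extract $\kappa$ and $B$, we note that the Goldstone boson couplings of $mP^H$ and $mP$ are in the ratio
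$h = \langle 0|\psi^\dagger H\psi|0\rangle/\langle 0|\psi^\dagger\psi|0\rangle$ of their chiral partners.
Up to terms of order $m$ we may therefore replace $2mP^H$ by $h\,(\partial\cdot J_5 - N_f\mathcal{O}_{\rm P4})$.
Denoting the axial charge of $J_5^H$ by $g_A^H$, we obtain
\begin{align}
\kappa &= -\tfrac{12}{5} \langle\rho^{-2}\rangle_w\, (1 - 4N_f\sigma^2 h),
\nonumber \\
B &= \tfrac{96}{5}\,\sigma^2 \langle\rho^{-2}\rangle_w\, \big(g_A^H - h\, g_A^{(0)}\big) .
\label{exact}
\end{align}
In the dilute limit $g_A^H = g_A^{(0)}$, because $H(0) = 1$. In the same limit $h = 0$, because
\begin{align}
\int_0^\infty\! dk\; k\, \Phi^2 H = \tfrac12 \big[ k^2\Phi^2 \big]_0^\infty = 0 .
\end{align}
Finally, $w \propto n/\rho^{N_f}$ near the peak, so that
$\langle\rho^{-2}\rangle_w = \langle\rho^{-2}\rangle(1 + 2N_f\sigma^2)$. Equations~(\ref{exact}) and (\ref{narrow}) agree.

For numerical estimates we take the variational distribution \cite{DP84}
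\begin{align}
n(\rho) \propto \rho^{2\nu - 1} \exp(-\nu\rho^2/\bar\rho^2),
\end{align}
for which $\sigma^2 \approx 1/(4\nu)$ and
$\langle\rho^{j-3}\rangle/\langle\rho^{j-1}\rangle = 2\nu/[(2\nu + j - 3)\bar\rho^2]$.
Equations~(\ref{coeff}) and (\ref{tj}) become
\begin{align}
\kappa &= -\frac{12}{5\bar\rho^2}\; \frac{\nu}{\nu - 1} \Big( 1 + \frac{N_f}{2\nu - 3} \Big),
\nonumber \\
\xi &= \frac{12}{5\bar\rho^2}\; \frac{4\nu}{(2\nu - 1)(2\nu - 3)} .
\label{closed}
\end{align}
In gluodynamics $\nu = (b - 4)/2 = 7/2$, where $b = 11$ is the first coefficient of the $\beta$ function.
With three flavors $b = 9$, and the factor $(\rho m^*)^{N_f} \propto \rho^{2N_f}$ in the density raises $\nu$ to $11/2$.
We take $\nu = 11/2$ as the central value and use $7/2$ to show the sensitivity to the width.
In both cases the correction Eq.~(\ref{error}) changes $\kappa$ and $\xi$ by less than 5\%.\footnote{Differentiating
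the overlap integral shows that $c$ is the variance of $\partial\ln\Phi^2/\partial\ln k$ with the
weight $\Phi^4 k\, dk$. For this error estimate we use the monopole approximation
$\Phi = (1 + k^2/\Lambda^2)^{-1}$, which gives $c = 3/5$ for any $\Lambda$.}

We use $\bar\rho^{-1} = 0.60$ GeV and $g_A^{(0)} = 0.36(9)$ \cite{Ethier}, as in Ref.~\cite{Weiss}.
With $\Delta u - \Delta d = 1.27$ and the representative value $\Delta s = -0.05$, the proton has
$\Delta u = 0.84$ and $\Delta d = -0.43$. For $m_u/m_d = 0.47$ and $m_u/m_s = 0.023$, Eq.~(\ref{A4}) gives
\begin{align}
A^p_{\rm P4}(0) = 0.85(9), \hspace{1.5em} A^n_{\rm P4}(0) = -0.05(9) .
\end{align}
The resulting matrix elements are listed in Table~\ref{tab}. The central values are
\begin{align}
A^p_{\rm P6}(0) \approx -1.1\; \textrm{GeV}^2, \hspace{1em}
A^n_{\rm P6}(0) \approx +0.24\; \textrm{GeV}^2 ,
\label{numbers}
\end{align}
at a normalization scale of order $\bar\rho^{-1}$.

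\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & one size & $\nu = 11/2$ & $\nu = 7/2$ \\
\hline
$\kappa$ & $-0.86$ & $-1.45$ & $-2.12$ \\
$B$ & $0$ & $+0.17$ & $+0.36$ \\
$A_{\rm P6}(0)$, equal masses & $-0.21$ & $-0.18$ & $-0.15$ \\
$A^p_{\rm P6}(0)$ & $-0.74$ & $-1.07$ & $-1.44$ \\
$A^n_{\rm P6}(0)$ & $+0.04$ & $+0.24$ & $+0.47$ \\
\hline
\end{tabular}
\caption{Results in GeV$^2$ for $N_f = 3$. The entry for one size and equal masses is that of Ref.~\cite{Weiss}.
The last two rows use physical mass ratios. The error of $g_A^{(0)}$ contributes
an uncertainty of 0.08--0.10 GeV$^2$ to them.}
\label{tab}
\end{table}

The numbers are subject to the approximations of the instanton vacuum. The expansion parameter
$(M\bar\rho)^2 \approx 0.3$ is only moderately small. The strange quark has been treated as light;
setting $N_f = 2$ in Eq.~(\ref{closed}) changes $\kappa$ by 10--15\%.
Instanton pair correlations and corrections of order $\alpha_s$ are absent from Eq.~(\ref{action}),
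and the latter may be sizable at this scale. In particular, the running of the operator would modify the
function $\rho^{-2}$ in Eq.~(\ref{vartheta}). Equations~(\ref{alpha}) and (\ref{coeff}) apply equally to any such function.

\section{Discussion}
Table~\ref{tab} shows how our result relates to that of Ref.~\cite{Weiss}. For equal quark masses
the increase of $|\kappa|$ is largely compensated by $B$, and the earlier value changes little.
For physical masses this compensation does not occur. The proton matrix element is five times larger than
Eq.~(\ref{old}), partly because of the known isospin violation in $A_{\rm P4}$ and partly because of the width.
The neutron matrix element has the opposite sign and is mostly due to $B$. The size fluctuations are
independent of the pair effects studied in Ref.~\cite{LSZ}, and they enter already at leading order in the instanton density.

The constant $\kappa$ also fixes the coupling of the operator to the neutral pion. From the pole term
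of $\mathcal{O}_{\rm P4}$ \cite{GTW},
\begin{align}
|\langle 0|\mathcal{O}_{\rm P6}|\pi^0\rangle| = |\kappa|\, f_\pi m_\pi^2\, \frac{m_d - m_u}{m_d + m_u}
\approx 9\times 10^{-4}\; \textrm{GeV}^5 ,
\end{align}
with $f_\pi = 92$ MeV. The sum rule of Ref.~\cite{Osamura}, which contains no direct instanton contribution, gives
$(0.7$--$2.4)\times 10^{-6}$ GeV$^5$ in our normalization. This large disagreement is present already for a single size,
and we do not resolve it. A lattice determination of $\kappa$ along the lines of Ref.~\cite{Bhattacharya} would decide it.

The same lattice observables can test the role of the width. In the presence of the sources,
the difference of the $I$ and $\bar I$ densities is $in(\vartheta + N_f\phi) = in(1 - \mathcal{K})\alpha$.
The susceptibility of $\mathcal{O}_{\rm P6}$ in the chiral limit is therefore proportional to
\begin{align}
\big\langle \rho^{-2}\, (1 - \mathcal{K})\, [1 + (N_f - 1)\mathcal{K}]^{-1} \rho^{-2} \big\rangle .
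\end{align}
By the spectral properties of $\mathcal{K}$, this vanishes if and only if there is a single size.
In the approximation of Eq.~(\ref{tj}) it is the variance of $\rho^{-2}$. The mixed and topological
susceptibilities vanish in this limit for any width.

We now turn to the EDM induced by $\delta L = a_6\mathcal{O}_{\rm P6}$ with constant $a_6$.
The second term of Eq.~(\ref{main}) is a total derivative and drops out of the action.
At order $\bar\rho^{-2}$ the operator is thus equivalent to the vacuum angle $\theta = 2\kappa a_6$.
This establishes, for any size distribution, the chiral suppression conjectured in Ref.~\cite{Weiss} at that order.
It also shows that $B$ must not be inserted in a nucleon-pole estimate of the EDM.

At the next order in $M\bar\rho$ the instantons generate a Pauli term for the quarks \cite{Kochelev,Zhang}.
It carries two more powers of $\rho$ than the mass term, and so has a different phase.
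We calculate its logarithmic part from the zero mode $\psi_0$ in the combined field of an instanton and a constant
electromagnetic field $f_{\mu\nu}$ (cf.\ Ref.~\cite{Basar}). Let $\nabla$ be the electromagnetic
covariant derivative for a quark of charge $e_q$, in radial gauge, and let
\begin{align}
\Omega \equiv \slashed\nabla^2 - \nabla^2 = -\tfrac{i}{2}\, e_q\, \gamma_\mu\gamma_\nu f_{\mu\nu} .
\end{align}
Each leg of the vertex is $\int d^4x\; \psi^\dagger j$, with the source $j = \slashed\nabla\psi_0 = i\slashed A\psi_0$.
The logarithm $L = \ln(1/M\bar\rho)$ comes from $\rho \ll |x| \ll M^{-1}$. In this region
$A_\mu = \rho^2\tau^a\bar\eta^a_{\mu\nu}x_\nu/x^4$, and $\psi_0$ solves $\slashed\nabla\psi_0 = 0$ to leading order in $\rho$:
\begin{align}
\psi_0 \propto \frac{\slashed x}{x^4}\,\chi + \frac{\slashed x}{8x^2}\,\Omega\chi + \ldots
\end{align}
Here $\chi$ is the color--spin singlet spinor, on whose chirality
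$\gamma_\mu\gamma_\nu = \delta_{\mu\nu} + i\bar\eta^a_{\mu\nu}\sigma^a$. We have omitted the part of $f_{\mu\nu}$ with the
opposite duality, which drops out in the angular integral. One has $i\slashed A\slashed x = -\rho^2\,\tau\cdot\sigma/x^2$, with
$\tau\cdot\sigma = -3$ on $\chi$ and $+1$ on $\Omega\chi$. Hence
\begin{align}
j = \frac{3\rho^2}{x^6}\,\chi - \frac{\rho^2}{8x^4}\,\Omega\chi .
\end{align}
The total strength of the source at zero field is the flux of $\slashed x\chi/x^4$, which is $2\pi^2\chi$.
Expanding $\psi^\dagger(x)$ to second order about the center, we find that the leg is $2\pi^2$ times
\begin{align}
&\psi^\dagger \big[ 1 + \rho^2 L \big(\tfrac38\nabla^2 - \tfrac18\Omega\big)\big]\chi
\nonumber \\
&= \psi^\dagger \big[ 1 + \rho^2 L \big(\tfrac38\slashed\nabla^2 - \tfrac12\Omega\big)\big]\chi .
\end{align}
The term $\slashed\nabla^2$ gives no dipole moment. Its phase is removed by an axial rotation
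with an angle that is a function of $\slashed\nabla^2$, which leaves the kinetic term invariant.
The two legs together multiply the mass term by $1 - \rho^2 L\,\Omega$. This corresponds to an anomalous magnetic moment
$e_q M\rho^2 L$.\footnote{As a check, the instanton-induced chromomagnetic moment has the
magnitude $\pi M^2\rho^2/(C_F\alpha_s)$ in quark magnetons \cite{Diakonov}. It mixes into the magnetic moment with
the anomalous dimension $8C_F\,\alpha_s/4\pi$ \cite{Degrassi}. The product gives $2M^2\rho^2 L$ magnetons, in agreement with our result.}

After the average over sizes with Eq.~(\ref{Mphase}), the Pauli term has the strength $e_q M\langle\rho^2\rangle_2 L$
and the phase $\alpha_4$. When the mass is rotated to be real, the phase $\alpha_4 - \alpha_2$ remains.
The constituent quark therefore has the EDM
\begin{align}
|d_q| &= \tfrac{24}{5}\, |e_q a_6|\, M \langle\rho^2\rangle_2\, |t_2 - t_4|\, L
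\nonumber \\
&= \frac{48}{5(2\nu - 1)}\, |e_q a_6|\, M \ln\frac{1}{M\bar\rho} ,
\label{dq}
\end{align}
where the second line uses Eq.~(\ref{tj}). It is independent of the current quark masses
and of $\theta$, and it vanishes with the width. Chiral suppression thus does not extend beyond order
$\bar\rho^{-2}$. This agrees with the general expectation for a chirally invariant source of CP violation \cite{deVries13},
and identifies a mechanism for it in the instanton vacuum.

To indicate the size, we combine Eq.~(\ref{dq}) with the valence quark relation $d_n = (4d_d - d_u)/3$.
For $M = 0.35$ GeV and $\nu = 11/2$ this gives
\begin{align}
|d_n| \sim 2\times 10^{-2}\; |a_6\cdot\textrm{GeV}^2|\; e\;\textrm{fm} .
\label{dn}
\end{align}
The induced vacuum angle contributes about $1\times 10^{-2}$ in the same units, if one uses the chiral estimate of
Ref.~\cite{Crewther}, and this part is absent with a Peccei--Quinn mechanism. Equation~(\ref{dn}) is
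not a controlled prediction. The logarithm is only $L \approx 0.5$, and the valence quark relation ignores the pion field of the nucleon.
A quantitative result requires the nonlogarithmic terms and the nucleon matrix element of the Pauli operator.

To summarize, the instanton vacuum represents Weinberg's operator by a vacuum angle that depends on the instanton size.
The quark condensate, the dynamical mass, and the Pauli term average this angle with weights that differ by
successive factors of $\rho^2$. The first average is the induced $\theta$ term. The difference between the first and the second
gives the new contribution to the nucleon matrix element, and the difference between the second and the third gives a quark EDM in the chiral limit.

\end{document}
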